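# On the Limits of Core-Guided Dual-Rail MaxSAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dual-rail encoding turns a CNF formula into a Horn MaxSAT problem, and allows core-guided MaxSAT solvers to refute formulas that are exponentially hard for resolution. These solvers introduce new variables, nested to any depth, which has kept them out of reach of lower bound methods. This paper proves that the approach requires exponential time. On random formulas with $N$ variables and clause width $\Theta(\log N)$, every run of MSU3, OLL or PMRes takes $2^{\Omega(N)}$ resolution steps, for any choice of cores and search heuristics. This is optimal up to the constant in the exponent. It follows from a lower bound for the fragment of extended resolution whose new variables are the gates of an arbitrary comparator circuit with up to $N^{3/2-\varepsilon}$ wires. Exponential bounds are also proved for formulas of constant width and for explicit formulas, including a re-encoding of the pigeonhole principle.

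## 1 Introduction

Conflict-driven clause learning (CDCL) solvers produce resolution proofs, and so they inherit every lower bound for resolution [13, 22]. Extended resolution overcomes these bounds by defining new variables, but it gives no guidance on which variables to define.

Ignatiev, Morgado and Marques-Silva [15] proposed a practical alternative. The formula is translated into Horn MaxSAT by a dual-rail encoding and given to a core-guided MaxSAT solver. The solver runs CDCL, and it defines new variables that count literals in the cores it finds. The method has polynomial runs on the pigeonhole principle [15], and it polynomially simulates resolution [4].

How far does it go? To the best of the author's knowledge, no superpolynomial lower bound is known for it. The difficulty is that each counter may take the outputs of earlier counters as inputs. A run on $N$ variables can define on the order of $N^2$ new variables, nested to depth $N$, each depending on the whole assignment.

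This paper shows that the method meets the same exponential limit as resolution.

- Random CNF formulas of logarithmic width require runs of length $2^{\Omega(N)}$. An exponential bound persists if the solver may weight the soft clauses, up to total weight $N^{3/2-\varepsilon}$ (Theorem 1 and Corollary 1).
- For every $\varepsilon>0$, there are formulas of constant width that require length $2^{N^{1-\varepsilon}}$ (Theorem 2).
- Composing any constant-width formula of linear resolution width with the index gadget gives an explicit formula on which the method gains at most a polynomial over resolution (Theorem 3).

The proofs rest on the fact that core-guided solvers rearrange their soft literals without copying them. All their new variables are therefore gates of a comparator circuit. A short refutation over such a circuit can be rewritten so that its lines come from a small family that depends only on the circuit. A bottleneck count shows that such a family refutes so few formulas that a union bound over all circuits is possible.

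Section 2 fixes notation and discusses related work. Section 3 translates runs into refutations over comparator circuits, and Section 4 compresses these refutations. Section 5 proves the lower bounds. Section 6 lists what remains open.

## 2 Preliminaries

Logarithms are to base 2, and $[n]=\{1,\dots,n\}$. The *size* of a resolution derivation is its number of clauses. Its *width* is the largest number of literals in a clause. Substituting literals or constants for variables does not increase the size needed to refute a formula.

### 2.1 Width, Rectangles & Shattering

Three known results are used.

**Fact 1 (Ben-Sasson and Wigderson [2]).** There is a constant $c_1$ with the following property. If a CNF formula with $M$ variables and width $d$ has a resolution refutation of size $S$, then it has one of width at most $d+c_1\sqrt{M\log S}$.

Let $X$ and $Y$ be finite sets, and suppose that each *instance* $y\in Y$ specifies sets $V_1(y),\dots,V_m(y)\subseteq X$. A rectangle $B\times A\subseteq X\times Y$ is *basic* if, for some $j$, all its pairs $(x,y)$ satisfy $x\in V_j(y)$. A *rectangle dag* for $X\times Y$ is a list of rectangles ending with $X\times Y$, each of which is basic or is contained in the union of two earlier ones.

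**Fact 2 (Garg, Göös, Kamath and Sokolov [11]).** There is an integer $\Delta\ge4$ with the following property. Let $\mathcal G$ be an unsatisfiable CNF formula with $n$ variables and clauses $g_1,\dots,g_m$, whose resolution refutations require width $W$. Let $X=[n^\Delta]^n$ and $Y=\{0,1\}^{n\times n^\Delta}$, and let
$$V_j(y)=\{x : (y_{1,x_1},\dots,y_{n,x_n})\text{ falsifies }g_j\}.$$
Then every rectangle dag for $X\times Y$ has $n^{\Omega(W)}$ rectangles.

A set of binary strings *shatters* a set of positions if it realizes every pattern on those positions.

**Fact 3 (Pajor [19]).** A set $Y$ of binary strings shatters at least $|Y|$ sets of positions.

### 2.2 The Dual-Rail Encoding & Core-Guided Algorithms

**The encoding [15].** Let $\mathcal F$ have variables $x_1,\dots,x_N$. Each $x_i$ is replaced by two variables $p_i,n_i$, with the hard clause $(\neg p_i\lor\neg n_i)$. Each clause of $\mathcal F$ becomes a hard clause, with $\neg n_i$ in place of $x_i$ and $\neg p_i$ in place of $\neg x_i$. The soft clauses are $(p_i)$ and $(n_i)$.

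In the weighted variant [3], both soft clauses for $x_i$ have a positive integer weight $u_i$. The *total weight* is $w=2\sum_i u_i$. The original encoding has unit weights, so $w=2N$. The formula $\mathcal F$ is unsatisfiable exactly when the optimum cost exceeds $w/2$.

**The algorithms.** Initially, the *cost literals* are $\neg p_i$ and $\neg n_i$. A *core* is a clause $K=(b_1\lor\dots\lor b_s)$ of cost literals, derived by the SAT solver. Write $[\,\cdot\,]$ for the truth value of a condition.

- **OLL** [17] finds a core and its least weight $u$. It adds $u$ to the lower bound and subtracts $u$ from the weight of each $b_i$. It then creates the cost literals $[b_1+\dots+b_s\ge j]$, for $2\le j\le s$, with weight $u$. Implementations create them lazily.
- **PMRes** [18] does the same, but its new cost literals are $b_i\land(b_{i+1}\lor\dots\lor b_s)$, for $1\le i<s$.
- **MSU3** [16], for unit weights, maintains a set $R$ of cost literals and a lower bound $\lambda$. Each call derives a clause $[\sum_{b\in R}b\ge\lambda+1]\lor b_1\lor\dots\lor b_s$, or a subclause of it. The literals $b_i$ are added to $R$, and $\lambda$ is incremented. The *incremental* version extends the existing counter for $R$. The *rebuilding* version starts a new SAT solver and a new counter in each call.

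Counters may be totalizers of any shape [1], sequential counters [20] or sorting networks [8]. Their clauses have at most three literals. The SAT solver is assumed to reason by resolution. The *length* of a run is the total size of its derivations, up to the point where the lower bound exceeds $w/2$.

### 2.3 Related Work

Bonet et al. [3, 4] study three ways of solving the dual-rail encoding: MaxSAT resolution, core-guided search and hitting sets. They prove an exponential lower bound for the first, by simulating it in constant-depth Frege with pigeonhole axioms. For core-guided search they prove upper bounds.

Gál and Robere [10] show that a comparator circuit with $w$ wires needs at most $\binom w2$ gates, by counting comparable pairs of wires. They derive lower bounds of order $(N/\log N)^{3/2}$, which Cavalar and Lu [5] extend to the average case. Lemma 1 below combines their counting argument with branching in the style of the sparsification lemma of Impagliazzo, Paturi and Zane [14].

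Random formulas of logarithmic width were shown to be hard for cutting planes by Fleming et al. [9] and by Hrubeš and Pudlák [12]. Lemma 5 uses the bottleneck counting of Haken and Cook [7], in the two-sided form that Sokolov [21] applies to such formulas. Here one side is the formula itself, and the failure probability must be small enough for a union bound over circuits.

De Rezende et al. [6] prove lower bounds for semantic proofs whose lines come from a fixed family. Their families can be much larger than those used here, but their proofs must be tree-like. The refutations in this paper are dag-like.

## 3 Reducing Core-Guided Runs to Network Refutations

**Definition 1 (Network).** A *network* over a finite set $X$ has $w$ wires, each initially carrying a function $X\to\{0,1\}$, and a finite sequence of gates. A gate replaces the functions $f,g$ on two wires by $f\land g$ and $f\lor g$. A *signal* is a function that appears on some wire at some time.

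**Definition 2 (Network refutation).** Let $V_1,\dots,V_m\subseteq X$. A *network refutation* of these sets is a resolution refutation with two properties:

1. Each variable stands for a constant, a signal or a negated signal of one network over $X$.
2. For each initial clause, the set of points at which it is false is contained in some $V_j$.

The *initial width* is the largest width of an initial clause.

For a CNF formula, $X=\{0,1\}^N$, the set $V_j$ consists of the assignments that falsify the $j$th clause, and the wires initially carry literals. Any clause that is true on all of $X$ is allowed as an initial clause. Such a clause is called *valid*.

**Proposition 1.** *Let $\mathcal F$ have width $k\ge3$. A run of OLL, PMRes or incremental MSU3, of length $S$, on an encoding of total weight $w$, yields a network refutation of $\mathcal F$ with $w$ wires, initial width at most $k$ and size $S+O(w^2)$.*

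*Proof.* Let $p_i$ stand for $x_i$ and $n_i$ for $\neg x_i$. Each hard clause is then valid or equivalent to a clause of $\mathcal F$. Give each cost literal as many wires as its weight. On every assignment exactly $w/2$ wires carry the value 1, and gates preserve this number.

A totalizer node computes the sorted merge of two sorted lists, and a sequential counter performs insertion sort. Hence the variables of each counter are signals of a network that sorts its inputs, and the clauses of the counter are valid.

Call a wire *certified* if the unit clause asserting its current function has been derived. The number of certified wires will be at least the algorithm's lower bound.

Consider a core $K$ of least weight $u$ in OLL or PMRes. Form $u$ disjoint groups of wires, each containing one wire for each literal of $K$. For OLL, sort each group. For PMRes, apply successive gates to $b_i$ and $b_{i+1}\lor\dots\lor b_s$, for $i=s-1,\dots,1$. In each group, one wire now carries $o=b_1\lor\dots\lor b_s$, and the others carry the new cost literals. The unit $(o)$ follows from $K$ and the valid clauses $(\neg b_i\lor o)$. This certifies $u$ further wires, which the run does not use again.

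In MSU3, the wires of $R$ carry $o_j=[\sum_{b\in R}b\ge j]$, and $o_1,\dots,o_\lambda$ are certified. Put $o_0=1$, and $o_j=0$ for $j>|R|$. Let $o'_j$ be the corresponding functions after the new literals are merged in. The clauses
$$(\neg o_{\lambda+1}\lor o'_{\lambda+1}),\qquad(\neg o_\lambda\lor\neg b_i\lor o'_{\lambda+1}),\qquad(\neg o'_{j+1}\lor o'_j)$$
are valid. Together with the core and $(o_\lambda)$, they certify $o'_1,\dots,o'_{\lambda+1}$. The same argument applies if separate counters are kept for disjoint sets of literals.

At the end, more than $w/2$ wires are certified, so their conjunction is identically 0. Append gates that compute this conjunction one wire at a time. Valid clauses of width at most three then give the empty clause. There are at most $w/2+1$ cores, and each adds $O(w)$ clauses. ∎

**Example 1 (Pigeonhole principle).** With $m+1$ pigeons and $m$ holes, there are $N=m(m+1)$ variables. The run in [15] keeps one counter for each pigeon and one for each hole. It certifies one wire per pigeon and $m$ wires per hole, for a total of $N+1$. Network refutations with $2N$ wires are therefore exponentially stronger than resolution.

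## 4 Compressing Network Refutations

A network can have on the order of $w^2$ distinct signals, too many for Fact 1 to be useful. This section first reduces their number by splitting $X$ into parts. Two functions are *comparable* on a set if one is at most the other throughout that set.

**Lemma 1.** *Consider a network with $w$ wires, and an integer $D$ with $1\le D\le w$. There is a binary decision tree that queries signals, has at most $(eD)^{w/D}$ leaves, and has the following property. On the set of points reaching any one leaf, the signals have at most $9Dw$ distinct restrictions.*

*Proof.* Process the gates in order. Maintain the set $\Omega$ of points consistent with the answers so far, and a graph whose vertices are some of the wires. Each edge records that one endpoint is at most the other on $\Omega$. Every wire outside the graph is constant on $\Omega$. Initially the graph contains all wires and no edges.

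*Gates.* Let the next gate have inputs $f,g$. If they are comparable on $\Omega$, then on $\Omega$ the gate either keeps or exchanges them. Rename the wires accordingly. No new restriction appears.

Otherwise, call the gate *active*. Neither input is constant, so both are in the graph, and they are not adjacent. Transfer their edges as follows.

- A wire adjacent to both inputs is below both or above both, since $f$ and $g$ are incomparable. Join it to both outputs.
- A wire adjacent to exactly one input is joined to $f\lor g$ if it is below that input, and to $f\land g$ if it is above.

Finally, join the two outputs. The number of edges grows by exactly one, and no other wire changes its degree.

*Queries.* After each gate, repeat the following step for as long as it applies. If a wire $f$ has at least $D$ neighbours above it, query $f$. On answer 1, the wire $f$ and these neighbours become constant; remove them from the graph and call the answer *heavy*. On answer 0, remove only $f$. If instead $f$ has at least $D$ neighbours below it, do the same with 0 and 1 exchanged.

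*Counting signals.* Before each gate, all degrees are at most $2D-2$. Hence all degrees are less than $4D$ at all times. Every edge counted is either deleted together with a wire or is present at the end, and at most $w$ wires are ever removed. So each path of the tree has at most $4Dw$ active gates. The number of distinct restrictions at its leaf is at most $w+8Dw\le9Dw$.

*Counting leaves.* Each query removes a wire, and each heavy answer removes more than $D$. A path therefore has at most $w$ answers, of which at most $w/D$ are heavy. It is determined by the positions of its heavy answers. The number of leaves is at most $\sum_{i\le w/D}\binom wi\le(eD)^{w/D}$. ∎

The same argument without queries shows, as in [10], that at most $\binom w2$ gates have inputs that are incomparable on $X$. The other gates can be deleted, after renaming wires, without changing the set of signals. Consequently, if the initial functions come from a fixed set of at most $w$ functions, then it suffices to consider
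$$2^{O(w^2\log w)}\tag{1}$$
networks with $w$ wires.

**Definition 3.** Let $\mathcal L$ be a family of subsets of $X$. An *$\mathcal L$-refutation* of $V_1,\dots,V_m$ is a sequence of members of $\mathcal L$ ending with $X$. Each member must be contained in some $V_j$ or in the union of two earlier members.

**Lemma 2.** *There is a constant $c>0$ with the following property. Consider a network with $w$ wires, let $0<h\le w/2$, and put*
$$\rho=\frac wh,\qquad \sigma=\frac{c\,h}{\rho^2\log^3\rho}.$$
*If $\sigma\ge1$, there is a family $\mathcal L$ of at most $2^h$ sets, depending only on the network and $h$, such that the following holds. Any sets $V_1,\dots,V_m$ that have a refutation over this network, of size at most $2^\sigma$ and initial width at most $\sigma$, also have an $\mathcal L$-refutation.*

*Proof.* Three absolute constants are chosen in order: $\alpha$ large, then $\beta$ small, then $c$ small.

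Put $D=\lceil\alpha\rho\log\rho\rceil$. Since $\rho\ge2$,
$$\frac wD\log(eD)\le\frac{2+\log(2e\alpha)}{\alpha}\,h\le\frac h4 .$$
The assumption $\sigma\ge1$ gives $h\ge1/c$ and $w\ge\rho^3/c\ge D$. Thus Lemma 1 gives a tree with at most $2^{h/4}$ leaves. Each leaf has at most $M=18\alpha\rho^2h\log\rho$ distinct restricted signals.

Put $W=\beta h/\log\rho$. The number of clauses of width at most $W$ over $M$ variables is at most $(2eM/W)^W$, and
$$W\log\frac{2eM}{W}\le\beta\Bigl(4+\log\frac{36e\alpha}{\beta}\Bigr)h\le\frac h4 .$$

Let $\mathcal L$ contain the set of points reaching each node of the tree. For each leaf set $\Omega$ and each clause $C$ of width at most $W$ over its restricted signals, let $\mathcal L$ also contain
$$\Omega_C=\{x\in\Omega: C\text{ is false at }x\}.$$
Then $|\mathcal L|\le2^{h/4+1}+2^{h/2}\le2^h$.

Now take a refutation as in the statement, and fix a leaf set $\Omega$. Introduce one variable for each distinct restricted signal. Replace each original variable by the literal or constant that agrees with it on $\Omega$. This gives a refutation with at most $M$ variables. By Fact 1, its initial clauses have a refutation of width at most
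$$\sigma+c_1\sqrt{M\sigma}\le\bigl(c+c_1\sqrt{18\alpha c}\bigr)\frac h{\log\rho}\le W .$$

Replace each clause $C$ of this refutation by $\Omega_C$. An initial clause gives a subset of some $V_j$. A resolvent gives a subset of the union of the sets of its two premises. The empty clause gives $\Omega$.

Do this for every leaf. Each inner node of the tree is the union of its two children, so appending the nodes from the bottom up completes an $\mathcal L$-refutation. ∎

## 5 Long Core-Guided Proofs

The family in Lemma 2 does not depend on the formula. All formulas refuted over the same network can therefore be treated together.

**Lemma 3.** *Let each $y\in Y$ specify sets $V_1(y),\dots,V_m(y)\subseteq X$. Let $X\in\mathcal L$ and $|\mathcal L|=L$, and let $Y_{\mathcal L}$ be the set of instances that have an $\mathcal L$-refutation. Then $X\times Y_{\mathcal L}$ has a rectangle dag with at most $2Lm+2L^4$ rectangles.*

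*Proof.* For $Q\in\mathcal L$, define
$$A_0(Q)=\bigcup_j\{y:Q\subseteq V_j(y)\},\qquad A_{i+1}(Q)=\bigcup_{Q\subseteq Q'\cup Q''}\bigl(A_i(Q')\cap A_i(Q'')\bigr),$$
where $Q',Q''$ range over $\mathcal L$. For each $y$, the set $\{Q:y\in A_i(Q)\}$ grows with $i$ until it stabilizes. Hence $A_L(X)=Y_{\mathcal L}$.

The rectangle $Q\times A_0(Q)$ is a union of $m$ basic rectangles. The rectangle $Q\times A_{i+1}(Q)$ is a union of at most $L^2$ rectangles $Q\times(A_i(Q')\cap A_i(Q''))$. Each of these is contained in the union of $Q'\times A_i(Q')$ and $Q''\times A_i(Q'')$.

List all these rectangles in order of $i$, forming each union one term at a time. Intersect them with $X\times Y_{\mathcal L}$, and stop at $X\times A_L(X)$. ∎

### 5.1 A Bound on Refutations from a Fixed Family

Let $X=[q]^n$, with $q\ge2$, and let $S_1,\dots,S_m$ be $r$-element subsets of $[n]$, called *scopes*. An instance $y$ chooses one forbidden pattern $y_j\in[q]^{S_j}$ for each $j$. Set $V_j(y)=\{x:x|_{S_j}=y_j\}$. For $q=2$, an instance is an $r$-CNF formula. Put
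$$\gamma=\frac1{4q^6},\qquad a=\Bigl\lfloor\frac{\gamma n}r\Bigr\rfloor,\qquad b=2n^4,\qquad h=\frac{\gamma n}{40},$$
and assume that $n$ is large and
$$q^r\ge n^{20},\qquad m\le q^{2r}\le2^h.\tag{2}$$
These assumptions imply $a\ge1$ and $\gamma n/2\le ra\le\gamma n$. The scopes are *expanding* if any $a$ of them together contain at least $ra/2$ elements.

**Lemma 4.** *Independent uniformly random scopes are expanding with probability at least $1-q^{-ra}$.*

*Proof.* Fix $a$ indices, and reveal the $ra$ elements of their scopes one by one. Each repeats an earlier element with conditional probability at most $ra/n\le\gamma$. So at least $ra/2$ repetitions occur with probability at most $2^{ra}\gamma^{ra/2}=q^{-3ra}$. There are at most $m^a\le q^{2ra}$ choices of indices. ∎

**Lemma 5.** *Fix expanding scopes and a family $\mathcal L$ of at most $2^h$ subsets of $X$. At most a $2^{-n^4}$ fraction of the instances have an $\mathcal L$-refutation.*

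*Proof.* Assume $X\in\mathcal L$, since otherwise there is nothing to prove. Lemma 3 gives a rectangle dag for $X\times Y_{\mathcal L}$ with at most $2^{4h+2}$ rectangles. Process them in order, deleting some points of $X$ and some instances along the way. Those not yet deleted are *alive*.

Within a rectangle $B\times A$, a *cover* of an alive point $x\in B$ is a set $I\subseteq[m]$ such that every alive $y\in A$ has $x\in V_j(y)$ for some $j\in I$. Symmetrically, a cover of an alive instance $y\in A$ is a set $J\subseteq[m]$ such that every alive $x\in B$ has $x\in V_j(y)$ for some $j\in J$.

The invariant is that, in each processed rectangle, every alive point has a cover of size at most $a$, and every alive instance has a cover of size at most $b$. Later deletions preserve covers. In a basic rectangle, a single index suffices.

Let $B\times A$ be contained in the union of two processed rectangles. Taking unions of covers gives each alive $x\in B$ a cover $I(x)$ of size at most $2a$. It gives each alive $y\in A$ a cover $J(y)$ of size at most $2b$. Fix these covers. Now delete every point of $B$ that has no cover of size at most $a$, and every instance of $A$ that has no cover of size at most $b$. In the next two paragraphs, "alive" refers to the state just before this deletion.

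*Deleted points.* A deleted point $x$ can be partly described in $a$ steps. Suppose that a set $I$ of fewer than $a$ indices is known, together with the values of $x$ on their scopes. Since $I$ is not a cover of $x$, some alive $y\in A$ has $x\notin V_j(y)$ for all $j\in I$. The first such $y$, in a fixed order, is determined by what is known. Some $j\in J(y)$ has $x\in V_j(y)$, and necessarily $j\notin I$. Naming this $j$, among at most $2b$ choices, reveals $x$ on $S_j$. Add $j$ to $I$ and continue.

After $a$ steps there are at most $(2b)^a$ descriptions. By expansion, each fixes at least $ra/2$ coordinates. Since $2b\le n^5\le q^{r/4}$, the fraction of $X$ deleted at this rectangle is at most
$$(2b)^aq^{-ra/2}\le q^{-ra/4}\le2^{-5h}.$$

*Deleted instances.* A deleted instance $y$ is described in the same way, in $b$ steps. Suppose that a set $J$ of fewer than $b$ indices is known, together with the patterns $y_j$ for $j\in J$. Take the first alive $x\in B$ that avoids all these patterns. Some $j\in I(x)\setminus J$ has $y_j=x|_{S_j}$. Naming it, among at most $2a$ choices, reveals one more pattern. The fraction of instances deleted at this rectangle is at most $(2a\,q^{-r})^b\le2^{-b}$.

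*The last rectangle.* In total, at most a $2^{2-h}\le1/2$ fraction of $X$ is deleted. If some $y\in Y_{\mathcal L}$ were still alive, then $b$ of its sets $V_j(y)$ would cover half of $X$. This is impossible, because $b\,q^{-r}<1/2$. So all of $Y_{\mathcal L}$ is deleted, and its density is at most $2^{4h+2-b}\le2^{-n^4}$. ∎

### 5.2 An Exponential Bound for Random Formulas

Lemmas 2, 4 and 5 now give the main result.

**Theorem 1.** *Fix $\kappa\ge20$ and $\varepsilon>0$. Let $k=\lceil\kappa\log N\rceil$ and $N2^k\le m\le4^k$. Let $\mathcal F$ consist of $m$ independent uniformly random clauses of width $k$ over $N$ variables. With probability $1-o(1)$, the formula $\mathcal F$ is unsatisfiable and the following holds for all $w$ with $2N\le w\le N^{3/2-\varepsilon}$. Every network refutation of $\mathcal F$ with $w$ wires and initial width $O(\log N)$ has size*
$$\exp\Bigl(\Omega\Bigl(\frac{N^3}{w^2\log^3(w/N)}\Bigr)\Bigr).$$

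*Proof.* The expected number of satisfying assignments is $2^N(1-2^{-k})^m\le(2/e)^N$.

Use Section 5.1 with $q=2$, $n=N$ and $r=k$. Then (2) holds and $h=\Theta(N)$. Choose the scopes first. By Lemma 4, they are expanding with probability $1-o(1)$.

For each $w$, and each network counted in (1), let $\mathcal L$ be the family from Lemma 2. There are $2^{O(N^3\log N)}$ such families. By Lemma 5, the probability over the signs that $\mathcal F$ has an $\mathcal L$-refutation for any of them is at most $2^{O(N^3\log N)-N^4}=o(1)$.

Outside this event, Lemma 2 rules out every network refutation of size at most $2^\sigma$ and initial width at most $\sigma$. Here $\sigma=\Theta\bigl(N^3/(w^2\log^3(w/N))\bigr)$, which grows faster than $\log N$. ∎

**Corollary 1.** *Let $\mathcal F$ be as in Theorem 1. With probability $1-o(1)$, every run of OLL, PMRes or either version of MSU3 on its dual-rail encoding has length $2^{\Omega(N)}$. For OLL and PMRes, every choice of weights of total at most $N^{3/2-\varepsilon}$ requires length $2^{\Omega(N^{2\varepsilon}/\log^3N)}$.*

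*Proof.* Proposition 1 covers all cases except the rebuilding version of MSU3.

In that version, let $K_t=[\sum_{b\in R}b\ge t]\lor b_1\lor\dots\lor b_s$ be the clause established by call $t$. Let $Z_t\subseteq\{0,1\}^N$ be the set on which it is false. By induction, an assignment satisfying $K_1,\dots,K_t$ makes at least $t$ cost literals true. Every assignment makes exactly $N$ of them true, so $Z_1,\dots,Z_{N+1}$ cover $\{0,1\}^N$.

On $Z_t$, the bound imposed in call $t$ holds, and all literals of $K_t$ are false. After adding $O(N)$ clauses, that call is therefore a network refutation over $Z_t$ of the sets $V_j\cap Z_t$, with $2N$ wires.

Apply Lemma 2 to each call, with $h/2$ in place of $h$. Combine the resulting families, and add the sets $Z_1\cup\dots\cup Z_t$. This gives a family $\mathcal L$ of at most $2^h$ sets. If the run has length at most $2^{\delta N}$, for a small constant $\delta>0$, then $\mathcal F$ has an $\mathcal L$-refutation.

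The family is determined by $N+1$ networks and $N+1$ cores. There are again $2^{O(N^3\log N)}$ possibilities, so the union bound of Theorem 1 applies. ∎

Every unsatisfiable formula has a resolution refutation of size at most $2^{N+1}$. On these formulas, dual-rail core-guided search can thus improve on exhaustive search only by a constant factor in the exponent.

### 5.3 Formulas of Constant Width

**Theorem 2.** *For every $0<\varepsilon<1$ there is a constant $r$ such that, for infinitely many $N$, some unsatisfiable $r$-CNF formula with $N$ variables has the following property. Each of its network refutations with $2N$ wires and initial width $O(\log N)$ has size at least $2^{N^{1-\varepsilon}}$.*

*Proof.* Put $\eta=\varepsilon/25$ and $r=\lceil20/\eta\rceil$. Let $q$ be the power of two with $n^\eta\le q<2n^\eta$, and let $m=q^{2r}$. Then (2) holds for large $n$. Choose random scopes and a random instance $y$. The sets $V_j(y)$ fail to cover $[q]^n$ with probability at most $q^ne^{-q^r}=o(1)$.

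Identify $[q]$ with the binary strings of length $\log q$. For each $i\in[n]$ and each binary string $s$ of length at most $\log q$, introduce a variable $z_{i,s}$, meaning that $x_i$ begins with $s$. The formula has these clauses:

- the unit $(z_{i,s})$, when $s$ is empty;
- $(\neg z_{i,s}\lor z_{i,s0}\lor z_{i,s1})$, when $|s|<\log q$;
- $\bigvee_{i\in S_j}\neg z_{i,y_j(i)}$, for each $j$.

It has width $r$ and $N=(2q-1)n$ variables. It is unsatisfiable whenever the sets $V_j(y)$ cover $[q]^n$.

Restrict a network refutation to the assignments that encode points of $[q]^n$. The first two kinds of clauses become valid, and the third kind is false exactly on $V_j(y)$. This gives a network refutation of the sets $V_j(y)$, with $w=2N\le n^{3/2}$ wires, whose initial functions come from a fixed set of $w$ functions.

The union bound of Theorem 1 now applies. In Lemma 2, $h=\Theta(n/q^6)$ and $\rho=\Theta(q^7)$. Hence $\sigma=n^{1-20\eta-o(1)}\ge N^{1-\varepsilon}$ for large $n$. ∎

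### 5.4 Explicit Formulas

Let $\mathcal G$ be an unsatisfiable CNF formula of constant width, with $n$ variables, whose resolution refutations require width $\Omega(n)$. Examples are Urquhart's formulas and the pigeonhole principle on bounded-degree expanders [2, 22]. Let $\ell$ be the least power of two that is at least $4n^\Delta$, with $\Delta$ as in Fact 2.

The formula $\mathcal G\circ\mathrm{Ind}$ replaces the $i$th variable by $y_{i,x_i}$. Here $y_{i,1},\dots,y_{i,\ell}$ is a table of new variables, and $x_i\in[\ell]$ is a pointer written with $\log\ell$ new variables. For each clause of $\mathcal G$, and each choice of values for its pointers, one clause states that these pointer values imply the corresponding clause on the table entries. The formula has polynomial size and width $O(\log n)$.

**Theorem 3.** *Consider network refutations of $\mathcal G\circ\mathrm{Ind}$ in which each literal starts on one wire and the initial width is $O(\log n)$. Every such refutation has size $n^{\Omega(n)}$. Plain resolution refutes the formula in size $n^{O(n)}$.*

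*Proof.* For the upper bound, branch on all pointers and then on the $n$ selected table entries.

For the lower bound, let $X=[\ell]^n$ and $Y=\{0,1\}^{n\times\ell}$, and define $V_j(y)$ as in Fact 2. Put $w=2n\log\ell$ and $h=\delta n\log n$, for a small constant $\delta>0$. In Lemma 2, $\rho$ is then bounded and $\sigma=\Theta(n\log n)$. Suppose that there is a refutation of size at most $2^\sigma$.

Fix the tables to some $y\in Y$. Their wires become constant and can be dropped, because a gate with a constant input only keeps or exchanges its inputs. What remains is a network refutation of the sets $V_j(y)$, on the $w$ wires of the pointer literals.

By (1), at most $2^{n^3}$ networks need to be considered. One of them therefore serves a set $Y'\subseteq Y$ of density at least $2^{-n^3}$. Lemmas 2 and 3 give a rectangle dag for $X\times Y'$ with at most $2^{4h+2}$ rectangles.

By Fact 3, the set $Y'$ shatters at least a $2^{-n^3}$ fraction of all sets of table positions. By Hoeffding's inequality, the fraction of sets with fewer than $\ell/4$ positions in some table is at most $ne^{-\ell/8}<2^{-n^3}$. Hence $Y'$ shatters a set with at least $\ell/4$ positions in every table. It then shatters a subset with exactly $n^\Delta$ positions in every table.

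Restrict each pointer to these positions, and keep one member of $Y'$ for each pattern on them. The rectangle dag restricts to one for the problem in Fact 2. Thus $2^{4h+2}\ge n^{\Omega(n)}$, where the implicit constant does not depend on $\delta$. This is false for small $\delta$. ∎

By Proposition 1, Theorems 2 and 3 apply to OLL, PMRes and incremental MSU3 on the original dual-rail encoding. In particular, the advantage of the method on the pigeonhole principle depends on how the principle is encoded.

## 6 Conclusions & Research Directions

Core-guided solving of the dual-rail encoding is exponentially stronger than resolution on some formulas. This paper shows that it still requires $2^{\Omega(N)}$ steps on random formulas of logarithmic width. It also requires exponential time on some constant-width formulas and some explicit ones. The bounds hold for every way of connecting comparators, so different cores or different shapes of counters cannot avoid them.

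Several cases are not settled here. The random formulas of Theorem 1 have a large polynomial number of clauses, which the union bound needs. Random $k$-SAT with constant $k$ and linearly many clauses remains open. The results also do not cover hitting set solvers, or SAT solvers that reason beyond resolution.

Another direction is to allow more weight. The limit $N^{3/2}$ in Theorem 1 has the same exponent as the comparator circuit lower bounds of [10]. Some limit is to be expected from current methods. A Boolean formula with $s$ leaves is a network with $s$ wires, so network refutations with polynomially many wires simulate Frege proofs.
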